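\documentclass[conference,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\lamg}{\lambda_{\mathrm G}}
\newcommand{\p}{\parallel}
\newcommand{\sq}[1]{\boldsymbol{#1}}
\newcommand{\pr}{\mathsf p}
\newcommand{\efq}{\mathsf{efq}}
\newcommand{\safe}{\rightsquigarrow}
\newcommand{\sil}{\hookrightarrow}
\newcommand{\WF}{\mathsf{WF}}
\newcommand{\Red}{\mathsf{Red}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\tB}{\mathsf B}
\newcommand{\tK}{\mathsf K}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{G\"odel Logic: from Normalization\\ to Strong Normalization}
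\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The parallel calculus $\lamg$ of Aschieri, Ciabattoni and Genco is a
Curry--Howard interpretation of propositional G\"odel logic. Its authors
proved that one reduction strategy terminates and asked whether restricting
the permutations can make all of them terminate. We settle the question. Two
side conditions on permutations give strong normalization, while leaving the
normal forms, the intuitionistic reductions and the cross reductions
unchanged. One of the conditions depends on the context of the redex, and this
is unavoidable: every restriction of the permutations that looks only at the
redex and retains the Subformula Property admits an infinite reduction.
\end{abstract}

\section{Introduction}

A normalization theorem says that some way of running a program comes to an
end. A strong normalization theorem says that every way does. The difference
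matters for parallel programs, whose order of evaluation is normally left to a
scheduler.

\subsection*{The open problem and previous results}

G\"odel logic is intuitionistic logic with the axiom $(A\to B)\lor(B\to A)$.
Following a suggestion of Avron~\cite{Avron}, Aschieri, Ciabattoni and
Genco~\cite{ACG} interpreted its proofs as the terms of a parallel calculus,
$\lamg$. Processes exchange open code by \emph{cross reductions}, and
\emph{permutations} move the parallel operators to the places where such
exchanges are possible. The main result of~\cite{ACG} is that a particular
strategy leads every term to a normal form, which has the Subformula Property.
Since two parallel operators can permute with each other forever, strong
normalization fails. Section~VI of~\cite{ACG} leaves open whether further
restrictions of the permutations would secure it.

The approach was later carried over to classical logic~\cite{CL} and to a
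large family of intermediate logics~\cite{TCS}, again with normalization by a
strategy. Hyper natural deduction~\cite{BP} also comes with a normalization
procedure. The closest strong normalization result that we know is for the
calculus $\lambda_{\p}$ of~\cite{LPAR}. It obtains termination by forbidding
nested uses of the parallel rule and by dropping the transmission of open
code, which is the mechanism needed for the Subformula Property.

\subsection*{Our solution}

We keep all the terms of $\lamg$ and allow its intuitionistic and cross
reductions in every context. We prove two theorems.

The first is negative (Theorem~\ref{thm:no}). Call a restriction of the
permutations \emph{local} if it depends on the redex alone, as do the side
conditions in~\cite{ACG}. No local restriction has both strong normalization
and the Subformula Property. Our infinite reduction never permutes two
parallel operators, so its cause is different from that of the known loops.
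When a cross reduction sends open code, it plants variables of the receiver
inside that code, as arguments of a new channel. The receiver can exploit this
to nest the code inside itself.

The second is strong normalization (Theorem~\ref{thm:sn}). It holds under two
conditions. A channel may be permuted only into a channel that has nothing
left to do. Moreover, within a term that is waiting to consume an argument or
a projection, a parallel operator may not leave a pair or the argument of a
channel. The normal forms are exactly those of $\lamg$, so the Normalization
Theorem of~\cite{ACG} is a corollary.

Cross reductions are not stable under substitution, and they can combine
values that belong to different calls of one function. The usual reducibility
argument~\cite{Tait,Girard} therefore does not apply directly. We simulate
$\lamg$ in a nondeterministic calculus, an idea used by
Aschieri~\cite{Aschieri} for a restricted excluded middle. We then attach to
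each variable a single set of possible values, as in flow
analysis~\cite{Shivers}, and take these sets from a greatest fixed point. The
proof also uses minimal non-terminating terms, which are standard in
rewriting~\cite{AG}, and the descent on strong subformulas of~\cite{ACG}.

\section{Preliminaries on $\lamg$}

Formulas are built from atoms and $\bot$ by $\to$ and $\land$, and $\top$ is
$\bot\to\bot$. \textbf{Simply typed terms} are built from variables by
abstraction, application, pairing, the projections $t\,\pi_0,t\,\pi_1$, and
$\efq(t)$, which turns $t:\bot$ into a term of atomic type. They are strongly
normalizing and have unique normal forms~\cite{Girard}.

The calculus $\lamg$ adds the \textbf{parallel composition} $u\p_a v$. It has
type $A$ if its \textbf{sides} $u,v$ do. It binds the \textbf{channel} $a$,
which has a type $B\to C$ in $u$ and the type $C\to B$ in $v$. The pair $B,C$
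is the \textbf{kind} of $a$. As a naming convention, channels come from a
separate stock of variables, so they can still be recognized when they are
free in a subterm.

A \textbf{stack} $\sigma$ is a sequence of terms and projections, and $\xi$
denotes a stack of length one. The tuple $\langle t_1,\dots,t_n\rangle$ is
nested to the right. It is $t_1$ if $n=1$ and $\lambda x^\bot x$ if $n=0$. The
stack $\pr_k$ selects its $k$th component and is empty if $n=1$.

A formula is \textbf{prime} if it is not a conjunction. Every formula is a
conjunction of its \textbf{prime factors}. A \textbf{strong subformula} of $A$
is a proper subformula of a prime proper subformula of $A$. For $t:A$, let
$\cA(t)$ consist of the proper subformulas of $A$ and the strong subformulas
of the types of the free variables of $t$. In $t=u\p_a v$, the channel $a$ has
\textbf{complexity $0$} if all prime factors of its kind are in $\cA(t)$, and
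\textbf{positive complexity} otherwise.

The relation $\mapsto$ is the closure under contexts of the following rules,
with the usual renaming of bound variables.

\textbf{Intuitionistic reductions.} $(\lambda x\,u)t\mapsto u[t/x]$ and
$\langle u_0,u_1\rangle\pi_i\mapsto u_i$.

\textbf{Frame permutations.} $\cF[u\p_a v]\mapsto\cF[u]\p_a\cF[v]$, where the
\textbf{frame} $\cF$ is one of
\[
[\,]\,\xi,\quad w\,[\,],\quad \efq([\,]),\quad \lambda x\,[\,],\quad
\langle[\,],w\rangle,\quad\langle w,[\,]\rangle .
\]

\textbf{Channel permutations.} If $b$ has positive complexity,
\begin{align*}
(u\p_a v)\p_b w&\mapsto(u\p_b w)\p_a(v\p_b w),\\
w\p_b(u\p_a v)&\mapsto(w\p_b u)\p_a(w\p_b v).
\end{align*}

\textbf{Cross reductions.} The \textbf{erasures} reduce $u\p_a v$ to a side in
which $a$ does not occur. The \textbf{exchange} is
\begin{multline*}
\cC[a\,u]\p_a\cD[a\,v]\ \mapsto\\
(\cD[u']\p_a\cC[a\,u])\p_b(\cC[v']\p_a\cD[a\,v]).
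\end{multline*}
It requires that $a$ have positive complexity, that both sides be normal
simply typed terms, and that the displayed occurrences of $a$ be the rightmost
ones. Here $b$ is fresh, $\sq y$ lists the free variables of $u$ that are bound
in $\cC$, and $\sq z$ lists those of $v$ that are bound in $\cD$. The term $u'$
is $u$ with each $y_k$ replaced by $b\langle\sq z\rangle\pr_k$, and $v'$ is
$v$ with each $z_k$ replaced by $b\langle\sq y\rangle\pr_k$.

A term has the \textbf{Subformula Property} if the type of each subterm, bound
channels excepted, is a subformula or a conjunction of subformulas of the
types of the term and of its free variables. We use the following results.

\begin{proposition}[\cite{ACG}, Theorem IV.2 and Section V]\label{prop:known}
\mbox{}
\begin{enumerate}
\item Reduction preserves types and creates no free variables.
\item If $t$ is a normal simply typed term, the types of its bound variables
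are in $\cA(t)$.
\item Normal terms have the Subformula Property. If $u\p_a v$ is normal, then
$a$ has complexity $0$.
\end{enumerate}
\end{proposition}

The last assertion is established in the proof of Theorem~V.4 there.

\section{The Failure of Local Restrictions}

\begin{definition}[Local Restriction]
A \textbf{local restriction} is the closure under contexts of a set of
instances of the rules of $\lamg$ that contains all intuitionistic and all
cross reductions.
\end{definition}

A local restriction may thus discard permutations by any test on the redex.
Some of them, however, it has to keep.

\begin{lemma}[Forced Permutations]\label{lem:forced}
Let $\Rightarrow$ be a local restriction whose normal terms have the
Subformula Property. If $u\p_a v$ is $\mapsto$-normal and $b$ is a variable,
then $\Rightarrow$ contains the frame permutations of $b\,(u\p_a v)$ and of
$\lambda z\,(u\p_a v)$.
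\end{lemma}
\begin{proof}
Let $R:A$ be either term. The permutation is its only reduction. Take a fresh
atom $Q$, a variable $x:A$ and a channel $c$ of kind $(Q\to Q)\land A,\ A$.
The only redex of
\[
c\,\langle\lambda q^Q q,\,R\rangle\ \p_c\ c\,x\,\pi_1
\]
is $R$, because $c$ occurs in both sides, neither side is a parallel
composition, and the left one is not simply typed. This term lacks the
Subformula Property, so it is not $\Rightarrow$-normal.
\end{proof}

\begin{theorem}[Non-Termination]\label{thm:no}
There is a closed term that has an infinite reduction, with no channel
permutations, in every local restriction whose normal terms have the
Subformula Property.
\end{theorem}
\begin{proof}
Fix an atom $P$ and put $U=P\to P$, $V=P\to P\to P$ and $N=U\to V\to U\to U$.
Take a variable $j:(N\to P)\to P$, a channel $a$ of kind $P,\,P\land N$ and a
channel $d$ that will never occur. For $p:P$ define
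\begin{align*}
\tK&=\lambda x\,\lambda y\,y:V,\qquad X=\lambda y\,(a\,y\,\pi_0):U,\\
\tB&=\lambda f\,\lambda e\,\lambda g\,\lambda z\,f\,(e\,(f\,z)(g\,z)):N,\\
C(p)&=a\,p\,\pi_1\,X\,\tK\,X\,p,\qquad D(p)=a\,\langle p,\tB\rangle,\\
S(p)&=(C(p)\p_a D(p))\p_d j\,(\lambda n^N p):P .
\end{align*}
Let $\alpha,\beta$ range over contexts $b_1(\cdots(b_m[\,]))$, where $m\ge0$
and the $b_i$ are variables of type $U$. A \emph{relay} is a term
$\lambda p\,\alpha[S(\beta[p])]$. We show that for all relays
\[
F=\lambda p\,\alpha[S(\beta[p])],\qquad G=\lambda p\,\alpha'[S(\beta'[p])]
\]
the term $\tB F\tK G$ reduces, in at least one step, to a term containing
$\tB F'\tK G'$ for some relays $F',G'$. Then $\lambda j\,(\tB F\tK F)$, with
$F=\lambda p\,S(p)$, proves the theorem.

Substitute $F$ for $f$ and contract its two applications. By erasures on $d$,
keep the right side of $S$ in the inner copy and the left side in the outer
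one. We obtain
\begin{gather*}
(\lambda e\,\lambda g\,\lambda z\,\alpha[C(q)\p_a D(q)])\,\tK\,G,\\
q=\beta[\,e\,(\alpha[j\,(\lambda n\,\beta[z])])\,(g\,z)\,].
\end{gather*}
The formulas $P$ and $N$ are strong subformulas of the type of $j$. Hence $a$
has complexity $0$ and $C(q)\p_a D(q)$ is normal. It stays normal as frames of
$\alpha$ are added to its sides. By Lemma~\ref{lem:forced} we can permute
$\p_a$ through $\alpha$ and then through $\lambda z$. Next substitute $\tK$
for $e$ and reduce each copy of $q$ to $w=\beta[g\,z]$. This gives
\[
\bigl(\lambda g\,(\lambda z\,\alpha[C(w)]\p_a\lambda z\,\alpha[D(w)])\bigr)\,G.
\]

The variable $j$ has disappeared. The parallel composition and its free
variables all have type $U$, so $a$ now has positive complexity. The message
on the right is $\langle w,\tB\rangle$, and its variable $z$ is bound in that
side. Perform the exchange and look at the right component of the result.
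After one projection, it differs from the redex only in that the last $X$ has
become
\[
Y_b=\lambda y\,\beta[g\,(b\,y)],
\]
where $b:U$ is the new channel. Repeat this inside that component. The second
exchange turns the other $X$ into $Y_{b'}$, and the third turns $a\,w\,\pi_1$
into $\tB$. The body of $\lambda g$ now contains $\tB\,Y_{b'}\tK\,Y_b$.
Finally, substitute $G$ for $g$. Then $Y_b[G/g]$ reduces to the relay
$\lambda y\,\beta[\alpha'[S(\beta'[b\,y])]]$, and likewise for $Y_{b'}$.
\end{proof}

\section{Safe Reduction}

In the reduction above, the contexts $\alpha$ consist of channels created by
earlier exchanges. Parallel operators escape from the arguments of these
channels while $g$ is still waiting for its value. This is what we forbid.

\begin{definition}[Safe Reduction]\label{def:safe}
A term is \textbf{pending} if it has the form $h\,\sigma$, where $\sigma$ is
not empty and $h$ is an abstraction, a pair or a parallel composition. A step
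$t\mapsto t'$ is \textbf{safe}, written $t\safe t'$, if it meets two
conditions.
\begin{itemize}
\item[(R1)] In a channel permutation, the outer channel $b$ occurs in both of
its sides and the inner channel $a$ has complexity $0$.
\item[(R2)] In a permutation through $\langle[\,],w\rangle$, through
$\langle w,[\,]\rangle$, or through $c\,[\,]$ with $c$ a channel, the redex is
not a subterm of a pending subterm of $t$.
\end{itemize}
A term \textbf{terminates} if it has no infinite $\safe$-reduction.
\end{definition}

\begin{proposition}[Normal Forms]\label{prop:nf}
The relations $\safe$ and $\mapsto$ have the same normal forms.
\end{proposition}
\begin{proof}
Let $t$ be $\safe$-normal. It has no pending subterm, since $h\,\xi$ would
admit an intuitionistic reduction or a permutation through $[\,]\,\xi$. So
(R2) forbids nothing in $t$. A minimal $\mapsto$-redex of $t$ could then admit
only channel permutations. Its sides would be normal and would both contain
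its channel, and (R1) would hold by Proposition~\ref{prop:known}(3). Hence $t$
has no redex.
\end{proof}

A safe step that takes place in a subterm is a safe step of that subterm taken
alone. Conversely, the safe steps of a side, or of a component of a pair, are
safe steps of the composition or of the pair. Write $t>t'$ if $t\safe t'$ or
$t'$ is a side of $t$. It follows that $>$ preserves termination and is well
founded on terminating terms.

\begin{proposition}[Parallel Composition]\label{prop:par}
If $u$ and $v$ terminate, so does $u\p_a v$.
\end{proposition}
\begin{proof}
For $t=u\p_a v$, let $\cB(t)$ be $\cA(t)$ together with the proper subformulas
of the prime factors of the kind of $a$. Let $\cB^+(t)$ also include these
prime factors. Both sets are closed under subformulas, and
$\cA(u)\cup\cA(v)\subseteq\cB(t)$. The \emph{weight} of $t$ is
$2\,|\cB^+(t)\setminus\{\bot\}|+\epsilon$, where $\epsilon=1$ if $\bot$ is one
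of the prime factors and $\epsilon=0$ otherwise. Steps inside the sides do not
increase it. We compare $t$ with a parallel composition $t'$ of the same type.

(W1) Suppose that $a$ has positive complexity, that $t'$ has no new free
variables, and that the prime factors of its kind are in $\cB(t)$. Then $t'$
has smaller weight. Indeed $\cB^+(t')\subseteq\cB(t)$, while a largest prime
factor $Q\notin\cA(t)$ of the kind of $a$ is not in $\cB(t)$. If $Q\neq\bot$,
the first summand drops. If $Q=\bot$, then $\epsilon$ drops.

(W2) Suppose that $t'$ has the kind of $t$, up to order, and that its only
possible new free variable is a channel whose kind has its prime factors in
$\cB(t)\cup\{\top\}$. Then $\cB^+(t')\subseteq\cB^+(t)\cup\{\bot\}$, so the
weight of $t'$ is at most that of $t$.

Assume the proposition for weights below $n$. We prove it for weights at most
$n$ in three stages. An infinite reduction must eventually take a step at the
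root, and an erasure yields a terminating term.

(a) \emph{The channel $a$ is missing from a side.} It remains missing, and by
(R1) the only steps at the root are erasures. This holds for any weight.

(b) \emph{Both sides are simply typed.} We use induction on the number of
occurrences of $a$ in their normal forms. Consider an exchange at the root.
Write the left side as $\cC_0[a\,u_0\,\sigma]$ with $\sigma$ maximal, and let
$v_0'$ be the message that it receives. Neither $\sigma$ nor $v_0'$ contains
$a$, and $\cC_0[v_0'\sigma]$ is normalized by normalizing $v_0'\sigma$. So an
occurrence of $a$ is lost, and the same holds on the right. By
Proposition~\ref{prop:known}(2), the prime factors of the kind of the new
channel $b$ are in $\cB(t)\cup\{\top\}$. By (W2) and the induction hypothesis,
both sides of $\p_b$ terminate. If $\sq y$ or $\sq z$ is empty, $b$ is missing
from a side and (a) applies. Otherwise the prime factors are in $\cB(t)$ and
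(W1) applies.

(c) \emph{The general case.} We use induction on $(u,v)$ with respect to $>$.
Exchanges are covered by (b). By symmetry it remains to consider
\[
t=(u_1\p_c u_2)\p_a v\ \safe\ (u_1\p_a v)\p_c(u_2\p_a v).
\]
By (R1), the prime factors of the kind of $c$ are in $\cA(u)\subseteq\cB(t)$.
The terms $u_i\p_a v$ terminate by (W2) and the induction hypothesis. Their
composition terminates by (W1).
\end{proof}

Call a term \textbf{critical} if it does not terminate but all its proper
subterms do. Every non-terminating term has a critical subterm.

\begin{lemma}[Critical Terms]\label{lem:crit}
If $t_0$ is critical, there are pending applications $t_0,\dots,t_m$ such that
$t_m=(\lambda x\,p)\,s$ and $p[s/x]$ does not terminate. Each $t_{i+1}$ comes
from $t_i$ by a safe step inside an immediate subterm, or by replacing an
immediate subterm with one of its sides.
\end{lemma}
\begin{proof}
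Suppose that $t_i$ does not terminate and that its immediate subterms do. By
Proposition~\ref{prop:par} it is not a parallel composition. Consider the
first step of an infinite reduction of $t_i$. If it is inside an immediate
subterm, let $t_{i+1}$ be the reduct. If it is a frame permutation at the
root, then by Proposition~\ref{prop:par} one of $\cF[u],\cF[v]$ does not
terminate, and we take it as $t_{i+1}$. It cannot be a projection at the root,
because the components of a terminating pair terminate. If it is a
$\beta$-step at the root, we stop. Each move decreases an immediate subterm
with respect to $>$, so we do stop, and all $t_i$ are applications.

For a variable $x$, let $\mathcal V_x$ be the set of terms generated from $x$
by applying stacks and by $\p_a$ with $a\ne x$. It contains no abstraction. It
is closed under taking sides and under $\mapsto$, since an exchange on
$a\neq x$ changes $x\,\sigma$ only inside $\sigma$. So no $t_i$ has a variable
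as its head. Nor is its head an $\efq$, whose type is atomic. Hence $t_i$ is
pending.
\end{proof}

\section{An Auxiliary Calculus}

We now introduce an untyped calculus in which communication has no conditions
on normality or complexity. It has infinite reductions, so we shall count only
certain moves. Its terms are
\begin{align*}
t&::=h\mid\lambda x\,t\mid t\,t\mid\langle t,t\rangle\mid t\,\pi_i
      \mid t+t\mid\nu c\,t,\\
h&::=x^E\mid c_k^E(\sq t)\mid\bar c_k^E(\sq t)\mid\star^E(\sq t).
\end{align*}
The binder $\nu c$ binds the \textbf{name} $c$, which has the two ends $c$ and
$\bar c$. The terms $h$ are \textbf{calls}, and $\sq t$ is a finite list of
\textbf{arguments}. A variable is a call without arguments. Calls on
$c,\bar c$ are \textbf{named}, and calls on $\star$ are \textbf{anonymous}.
The superscript $E$, omitted when empty, is a finite list of closed terms, the
\textbf{alternatives} of the call. Closed means without free variables or free
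names.

The closed term $t^\circ$ is obtained by making anonymous every call on a free
variable or free name, keeping its alternatives and arguments. The immediate
subterms of a call are its arguments. A subterm of $m$ is \textbf{detachable}
if it lies outside the alternatives and none of its free variables or names is
bound in $m$.

\begin{definition}[Silent Steps]
The relation $\sil$ is the closure of the following rules under all contexts,
including positions inside alternatives.
\begin{itemize}
\item[(S1)] The intuitionistic reductions. A substitution replaces the whole
call $x^E$.
\item[(S2)] $t\sil t+t$ and $t_0+t_1\sil t_i$.
\item[(S3)] $\cF[\nu c\,t]\sil\nu c\,\cF[t]$, where $\cF$ is one layer of an
abstraction, application, pair, projection, sum or $\nu$. Also
$\nu c\,t\sil t[\star/c]$, which makes the calls on $c,\bar c$ anonymous.
\item[(S4)] A list $E$ may be replaced by any list of members of $E$. A call
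with arguments $\sq m$ and an alternative $e$ may be replaced by $e\{\sq m\}$.
This is $e$ with $\sq m$ appended to the arguments of any chosen anonymous
calls that lie outside its alternatives.
\item[(S5)] $\star^E(\sq m)\sil\star^E(\sq m')$, if each member of $\sq m'$ is
a detachable subterm of a member of $\sq m$.
\item[(S6)] For a context $\cE$ with two disjoint holes, binding no free name
of $\sq u$ or $\sq v$,
\begin{multline*}
\nu c\,\cE[c_i^{E}(\sq u)][\bar c_j^{E'}(\sq v)]\ \sil\\
\nu d\,\nu c\,\cE[v_i'+\star(\sq v')][u_j'+\star(\sq u')].
\end{multline*}
Here $d$ is fresh. The list $\sq y$ contains one occurrence, with its
alternatives, of each free variable of $\sq u$ that is bound in $\cE$, and
$\sq z$ does the same for $\sq v$. We get $\sq u'$ from $\sq u$ by replacing
each occurrence $y_k^{E''}$ with $\bar d_k^{E''}(\sq z)$. We get $\sq v'$ from
$\sq v$ by replacing each $z_k^{E''}$ with $d_k^{E''}(\sq y)$.
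\end{itemize}
\end{definition}

Rule (S3) never moves a $\nu$ out of an argument of a call. This is the
counterpart of (R2).

\begin{definition}[Well-Founded Terms]
A \textbf{move} from a closed term is a silent step, or the passage to
$s^\circ$ for an immediate subterm $s$. It is \textbf{counted} if it is a
$\beta$-step at the root or the passage to an argument of a call. The set
$\WF$ consists of the closed terms from which no sequence of moves contains
infinitely many counted ones.

For closed $s,t$ we write $s\preceq t$ if $\cE[t]\in\WF$ implies
$\cE[s]\in\WF$ for every context $\cE$. The hole may lie inside an
alternative.
\end{definition}

Each term in $\WF$ has an ordinal \textbf{rank}, which no move increases and
every counted move decreases. The relation $\preceq$ is a preorder compatible
with contexts, and $t\sil s$ implies $s\preceq t$. The set $\WF$ is downward
closed for $\preceq$.

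The next lemma shows that code planted in the arguments of an anonymous call
is harmless. It depends on the limitation built into (S3).

\begin{lemma}[Idle Arguments]\label{lem:idle}
Let $t$ be closed, and let $t'$ be obtained by adding members of $\WF$ to the
arguments of anonymous calls of $t$. Then $t'\preceq t$.
\end{lemma}
\begin{proof}
The hypothesis is stable under contexts, so it suffices to show that $t\in\WF$
implies $t'\in\WF$.

A \emph{layered term} is a closed term in which some arguments of anonymous
calls are marked, each as a \emph{host} or as a \emph{guest}. The whole term
counts as a host. The \emph{layer} of a host or guest is what remains of it
after deleting the marked arguments inside it. For each guest we require that
\begin{itemize}
\item[(i)] its layer is a closed term in $\WF$;
\item[(ii)] the variables and names bound in its layer occur nowhere else;
\item[(iii)] no marked argument lies in an alternative of a call of its layer.
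\end{itemize}
The \emph{reduct} $s^-$ of a layered term $s$ is obtained by replacing each
guest, innermost first, with the list of hosts attached to its layer. Marking
the added terms as guests makes $t'$ a layered term with reduct $t$.

\emph{Claim: if $s$ is layered and $s\sil s_1$, then $s_1$ is layered and
$s^-\sil^*s_1^-$.} Marks are copied with the arguments. If (S5) extracts a
subterm from inside a marked argument, we mark it according to the layer of
its root. When this makes it a guest, its layer is a closed subterm, outside
the alternatives, of an old guest layer. So (i) holds for it. There are two
cases.

The step may be at a node of a guest layer. For (S6), both calls are then in
this layer by (ii). The layer itself undergoes the same rule, so it stays in
$\WF$. By (ii), no substitution affects the marked arguments attached to it.
They are only copied, deleted, or replaced by detachable subterms. In $s^-$
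this is an (S5) step at the nearest host call above. No variable or name of
the layer enters a marked argument and no $\nu$ leaves the layer, so (ii) is
preserved. So is (iii), since (S4) appends nothing inside alternatives.

Otherwise the step is at a node of a host layer, and we apply the same rule in
$s^-$. By (i), it can alter a guest layer only by attaching marked arguments
to it. This happens when (S4) appends $\sq m$ to a call of a guest inside $e$,
and we then mark the unmarked members of $\sq m$ as hosts. In $s^-$ we append
the reduct of $\sq m$ to the nearest host call above that guest, and adjust
order and multiplicity by (S5). In (S6), both calls and all occurrences of
$\sq y,\sq z$ are in host layers by (i) and (ii), so the same lists work in
$s^-$. This proves the claim.

Thus every move from $s$ is matched by moves from $s^-$, and a counted move by
a counted move. The one exception is the passage from a call at the root to a
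guest $g$. To prove by induction on the rank of $s^-$ that $s^-\in\WF$ implies
$s\in\WF$, it remains to see that such a $g$ is in $\WF$.

First consider layered terms in which no guest contains a marked argument or
lies in an alternative. The matched moves preserve this condition, and
$g\in\WF$ by (i). This proves that $\WF$ is preserved by adding members of
$\WF$ to anonymous calls outside the alternatives.

In general, the outermost hosts inside $g$ are closed, and their reducts are
arguments of the root call of $s^-$. These have smaller rank, so the hosts are
in $\WF$ by the induction hypothesis. We now rebuild $g$ from these hosts and
the guest layers above them, from the inside out. By (i), (iii) and the
previous paragraph, each stage is in $\WF$.
\end{proof}

\section{Reducibility}

We define \textbf{sorts} $\tau$ and \textbf{labels} $L$ by
\[
\tau::=o\mid\tau\land\tau\mid L\to\tau,\qquad L::=(|L|,\tau_L),
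\]
where $|L|$ is any set of closed terms. Put $\Red(o)=\WF$. The set
$\Red(L\to\tau)$ consists of the closed $t$ with $t\,s\in\Red(\tau)$ for all
$s\in|L|$. The set $\Red(\tau_0\land\tau_1)$ consists of the closed $t$ with
$t\,\pi_i\in\Red(\tau_i)$ for $i=0,1$. These sets are downward closed for
$\preceq$. They are contained in $\WF$ if all labels involved are nonempty.

An \textbf{annotation} of a term gives a label to each variable, two lists of
labels $\sq L,\sq M$ to each name, and a sort to each subterm, alternatives
included. It obeys the following rules.
\begin{itemize}
\item A call $c_k(\sq u)$ has label $M_k$, and its arguments are at the labels
$\sq L$. A call $\bar c_k(\sq v)$ has label $L_k$, and its arguments are at
the labels $\sq M$.
\item A variable or named call with label $L$ has sort $\tau_L$, and its
alternatives are at $L$. An anonymous call has any sort, which its
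alternatives share.
\item If $x$ has label $L$ and $t:\tau$, then $\lambda x\,t:L\to\tau$. If
$t:L\to\tau$, then $t\,s:\tau$ and $s$ is at $L$.
\item A subterm at $L$ has sort $\tau_L$. Pairs and projections follow the
usual rules. A sum or a $\nu$ has the sort of its immediate subterms.
\end{itemize}

\begin{definition}[Variants]
A \textbf{valuation} $\theta$ assigns to each label $L$ a finite list
$\theta(L)$ of members of $|L|$. Let $t$ be annotated. Add $\theta(L)$ to the
alternatives of each variable and named call of $t$ with label $L$, including
those inside existing alternatives, and then apply $(\cdot)^\circ$. The result
is the \textbf{variant} $t^\theta$. We say that $t$ \textbf{fits} a set if all
its variants belong to that set.

An annotation is \textbf{correct} if every subterm at a label $L$ fits $|L|$,
the arguments of anonymous calls fit $\WF$, and the alternatives of anonymous
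calls of sort $\tau$ fit $\Red(\tau)$.
\end{definition}

Variants add values to bound variables as well as to free ones. This will
account for an exchange that brings in a value from another call of the same
function.

\begin{definition}[Admissible Labels]
A set of labels is \textbf{admissible} if, for each $L$ in it, the labels in
$\tau_L$ are also in it and the following hold.
\begin{itemize}
\item[(A1)] $|L|$ is a downward closed subset of $\Red(\tau_L)$ and contains
$\star^E()$ for every finite list $E$ of members of $|L|$.
\item[(A2)] Each member of $|L|$ is $\preceq$ a closed term of sort $\tau_L$
that is correctly annotated with labels from the set and fits $|L|$.
\end{itemize}
\end{definition}

A union of admissible sets is admissible, so there is a largest one. We call
its members \textbf{admissible labels}. A \textbf{sorted term} is a term with a
correct annotation by admissible labels. For such labels
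$|L|\subseteq\Red(\tau_L)\subseteq\WF$. By (A1), a sorted variable occurrence
with label $L$ fits $|L|$.

Write $q'\le q$ if for each $\theta$ there is $\theta'$ with
$q'^{\,\theta}\preceq q^{\theta'}$. Then $q'$ fits every downward closed set
that $q$ fits. In a silent step, annotations are inherited in the evident way.
In (S6) the new name $d$ receives the labels of $\sq y$ and of $\sq z$, so each
new named call has the label of the variable that it replaces.

\begin{lemma}[Comparison]\label{lem:comp}
Let $q$ be sorted. Then $q'\le q$ in each of the following cases.
\begin{itemize}
\item[(a)] $q\sil q'$.
\item[(b)] $q'=q[s/x]$, where $x$ has label $L$ and $s$ fits $|L|$.
\item[(c)] $q'=q[\star/c]$, or $q=\nu c\,q'$.
\item[(d)] $q'$ is obtained by appending, to anonymous calls of $q$, terms that
fit $\WF$ and use no binder of $q$. Or $q$ is a subterm of $\sq u$ or $\sq v$
in an (S6) step from a sorted term, and $q'$ is its image.
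\item[(e)] In an (S6) step from a sorted term, $q$ lies in the body of $\nu c$
and contains one or both of the displayed calls, and $q'$ is its image.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Each rule can be applied at the same place in $q^\theta$. The result is
$q'^{\,\theta}$, possibly with extra alternatives, which (S4) discards. For the
use of an alternative $e$, note that $e^\theta$ is an alternative in
$q^\theta$. For (S6), note that the new calls and their arguments inherit the
added alternatives from the variable occurrences.

(b) Let $\theta'$ be $\theta$ with $s^\theta$ added to $\theta(L)$. In
$q^{\theta'}$ each occurrence of $x$ has become a call with the alternative
$s^\theta$. Use this alternative there and discard its other added copies. The
result is $q'^{\,\theta}$.

(c) The term $q^\theta$ reduces to $q'^{\,\theta}$ by (S3) and (S4).

(d) In both cases $q'^{\,\theta}$ is $q^\theta$ with closed members of $\WF$
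added to anonymous calls. In the second case these are the variants of
$\sq y$ or $\sq z$, which are free in $q'$. Apply Lemma~\ref{lem:idle}.

(e) Consider the call $c_i^E(\sq u)$, which has label $M_i$. The closed terms
$v_k^\theta$ belong to $|M_k|\subseteq\WF$. By Lemma~\ref{lem:idle},
$\star(\sq v^\theta)\preceq\star()$, so $\star(\sq v^\theta)\in|M_i|$ by (A1).
Let $\theta'$ be $\theta$ with $v_i^\theta$ and $\star(\sq v^\theta)$ added to
$\theta(M_i)$.

The name $c$ is free in $q$, so in $q^{\theta'}$ our call is anonymous and has
these two alternatives. Discard their other added copies. Let
$\hat{\sq y}$ be the form that $\sq y$ takes in the resulting term. Its
members are detachable subterms of the arguments of the call, so by (S5) we
can make $\hat{\sq y}$ the argument list. Duplicate the call by (S2) and use
one of the two alternatives in each copy. In doing so, append $\hat{\sq y}$
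exactly to the anonymous calls that come from $\sq z$. We obtain
\[
v_i^\theta\{\hat{\sq y}\}+\star(\sq v^\theta)\{\hat{\sq y}\}.
\]
This is the form that $v_i'+\star(\sq v')$ takes in $q'^{\,\theta}$. Indeed, $d$
is free in $q'$, and so are the free names of $\sq v$ and its free variables
other than $\sq z$. The other displayed call, if it is in $q$, is treated in
the same way at the same time. Hence $q^{\theta'}\sil^*q'^{\,\theta}$.
\end{proof}

\begin{proposition}[Subject Reduction]\label{prop:sr}
If $t$ is sorted and $t\sil t'$, then $t'$ is sorted and has the same sort.
\end{proposition}
\begin{proof}
The rules for sorts are clearly preserved, so we check correctness. Consider a
subterm of $t$ that is required to fit a set. If it contains the redex, its
image is covered by Lemma~\ref{lem:comp}(a). Otherwise it is deleted, copied
unchanged, or changed in one of these ways: by a substitution, covered by (b);
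by (S3), covered by (c); by the arguments appended in (S4), covered by (d); or
by (S6), covered by (d) and (e).

The remaining requirements on $t'$ are met as follows. The variables
$\sq y,\sq z$ in (S6) fit their labels. Arguments and alternatives that pass
from a named call to an anonymous one are covered by
$|L|\subseteq\Red(\tau_L)\subseteq\WF$. Finally, if (S5) extracts $m'$ from
$m$, then $m'^{\,\theta}$ is a closed subterm of $m^\theta\in\WF$, outside the
alternatives. So it is in $\WF$.
\end{proof}

\begin{lemma}[Sorted Variants]\label{lem:var}
If $t$ is sorted, then $t^\circ$ is sorted, and every variant of $t$ is
$\preceq$ a closed sorted term of the same sort.
\end{lemma}
\begin{proof}
Given $\theta$, replace each term in it by one provided by (A2). This gives a
valuation $\theta_1$ with $t^\theta\preceq t^{\theta_1}$, and the annotations
of the added terms extend that of $t$ to $t^{\theta_1}$. Let $q_1$ be the image
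in $t^{\theta_1}$ of a subterm $q$ of $t$, and let $\eta$ be a valuation. Let
$\theta_2(L)$ list $\eta(L)$ and the terms $e^\eta$ for $e\in\theta_1(L)$; these
belong to $|L|$. Then $q_1^\eta$ is obtained from $q^{\theta_2}$ by discarding
and reordering alternatives. So $q_1\le q$, and the annotation of
$t^{\theta_1}$ is correct. For $t^\circ$, take $\theta$ empty.
\end{proof}

\begin{proposition}[Adequacy]\label{prop:adeq}
Every closed sorted term of sort $\tau$ is in $\Red(\tau)$.
\end{proposition}
\begin{proof}
Call a sorted term of sort $\tau$ \emph{reducible} if it fits $\Red(\tau)$.
Subterms at a label and alternatives are reducible. So is a sorted term
$q\,\xi$ when $q$ is reducible. Let $H_0\subseteq H_1\subseteq\cdots$ be the
least classes of sorted terms such that
\begin{itemize}
\item all reducible terms and all calls are in $H_n$;
\item if $t,t'\in H_n$, then $t+t'$, $\langle t,t'\rangle$, $\nu c\,t$ and
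$t\,\xi$ are in $H_n$, whenever they are sorted;
\item if $t\in H_n$, then $\lambda x\,t\in H_{n+1}$.
\end{itemize}
Every sorted term is in some $H_n$. We view a member of $H_n$ as a tree built
by the last two clauses over \emph{leaves} given by the first.

By Lemma~\ref{lem:comp}(b), $H_n$ is closed under substituting, for a variable
with label $L$, a sorted term of sort $\tau_L$ that fits $|L|$. It is also
closed under silent steps. By Lemma~\ref{lem:comp}, a reducible leaf stays
reducible when the step takes place inside it or acts on it from outside. A
call stays a call, or is replaced by a reducible term, or, in (S6), by the sum
of a reducible term and a call. If the abstraction or pair of an (S1) redex is
a reducible leaf, the redex is reducible and we treat it as a leaf. If (S3)
takes the binder from a reducible leaf $\nu c\,q$, then $q$ is reducible by
Lemma~\ref{lem:comp}(c). The other steps rearrange the tree without increasing
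the nesting of its abstractions. Finally, $H_n$ is closed under
$(\cdot)^\circ$, by the proof of Lemma~\ref{lem:var}.

We show by induction on $n$ that closed members of $H_n$ are in $\WF$. This is
immediate for reducible terms, so consider a move from any other member. The
passage to an argument of an application or of a call leads to a term in
$\WF$, by correctness. The passage to any other immediate subterm is not
counted and stays in $H_n$. In a $\beta$-step at the root
$(\lambda x\,p)\,s$, the abstraction is not reducible, so $p$ and $p[s/x]$ are
in $H_{n-1}$, and the reduct is in $\WF$. All other moves are uncounted silent
steps. Thus any sequence of moves has reached a member of $\WF$ by its first
counted move, as required.

The proposition follows by induction on $\tau$. The case $o$ has just been
proved, and for products we use the sorted terms $t\,\pi_i$. Let
$t:L\to\tau'$ and $s\in|L|$. Choose $s'\succeq s$ by (A2). Then $t\,s'$ is
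closed and sorted, so it is in $\Red(\tau')$, and therefore so is $t\,s$.
\end{proof}

It remains to provide labels for the types of $\lamg$.

\begin{proposition}[Canonical Labels]\label{prop:canon}
For each formula $A$ there is an admissible label $L_A$, with sort $\tau_A$,
such that every sorted term of sort $\tau_A$ fits $|L_A|$. Here $\tau_A=o$ for
atoms and $\bot$, $\tau_{B\land C}=\tau_B\land\tau_C$, and
$\tau_{B\to C}=L_B\to\tau_C$.
\end{proposition}
\begin{proof}
By induction on $A$, the labels in $\tau_A$ are admissible. Let $|L_A|$ be the
downward closure of the set of closed sorted terms of sort $\tau_A$. By
Lemma~\ref{lem:var}, every sorted term of this sort fits $|L_A|$, which gives
(A2). By Proposition~\ref{prop:adeq}, $|L_A|\subseteq\Red(\tau_A)$. Given a
list $E$ from $|L_A|$, replace its members by closed sorted terms above them,
obtaining $E'$. These fit $\Red(\tau_A)$, so $\star^{E'}()$ is sorted, and
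$\star^E()\preceq\star^{E'}()$. This gives (A1). Adding $L_A$ to the largest
admissible set thus yields an admissible set, so $L_A$ already belongs to it.
\end{proof}

\section{The Strong Normalization Theorem}

We relate terms $r$ of $\lamg$ to auxiliary terms $t$ without alternatives.
Each channel is assigned a name, and the two sides of a parallel composition
use opposite ends of that name. We write $\gamma$ for the relevant end. The
channels of the initial term are \textbf{plain}. Those created by exchanges
are \textbf{mobile}, and we record the lengths of the tuples that they carry.

\begin{definition}[Representation]
The relation $r\lhd t$ relates each variable other than a channel to itself
and is compatible with abstraction, application, pairing and projection. It
has five further clauses, in which $r_i\lhd t_i$ for all $i$:
\begin{align*}
\efq(r_1)&\lhd\star()\,t_1,\\
r_1\p_a r_2&\lhd\nu c\,(t_1+t_2),\\
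a&\lhd\lambda x\,\gamma_1(x)&&(a\text{ plain}),\\
b\,\langle r_1,\dots,r_n\rangle\,\pr_k&\lhd\gamma_k(t_1,\dots,t_n)
   &&(b\text{ mobile}),\\
\langle r_1,\dots,r_n\rangle\,\pr_k&\lhd t_k+\star(t_1,\dots,t_n)&&(n\ge2).
\end{align*}
We call the last two clauses \textbf{patterns}.
\end{definition}

\begin{lemma}[Simulation]\label{lem:sim}
Let $r\lhd t$ and $r\mapsto r'$, by any step other than a permutation through
one of the frames listed in (R2). Then $t\sil^*t'$ for some $t'$ with
$r'\lhd t'$. A $\beta$-step at the root is matched by a $\beta$-step at the
root.
\end{lemma}
\begin{proof}
A step inside a component of a pattern is matched in each copy of that
component. The relation $\lhd$ is closed under substitution, so $\beta$-steps
are matched by (S1). A projection step is matched by (S1) or, if it belongs to
the last pattern, by (S2) or (S5).

The only frames of a pattern that can directly contain a parallel composition
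are those listed in (R2). Any other frame permutation is matched by
\[
\cF[\nu c\,(t_1+t_2)]\sil\nu c\,\cF[t_1+t_2]
\sil^*\nu c\,(\cF[t_1]+\cF[t_2]),
\]
which uses (S3), a duplication and two choices. An erasure is matched by a
choice and the removal of $\nu c$. For a channel permutation, (S3) turns
$\nu d\,(\nu c\,(t_1+t_2)+t_3)$ into $\nu c\,\nu d\,((t_1+t_2)+t_3)$. We
duplicate the body of $\nu c$ and make the required choices. The other channel
permutation is symmetric.

For an exchange, let the redex be represented by $\nu c\,(t_1+t_2)$. Its sides
are normal and simply typed. So $t_1,t_2$ contain no $\nu$ and do not use the
last pattern. Duplicate $t_1+t_2$. In the first copy, the two displayed
occurrences of the channel correspond to calls on $c$ and $\bar c$, after two
$\beta$-steps if the channel is plain. Apply (S6) to these calls. Its lists
$\sq y,\sq z$ are those of the exchange, and its new named calls represent the
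occurrences of the new mobile channel. A received tuple of length at least
two, with the projections that follow it, is represented by the last pattern.
For a single message we keep only the summand $v_i'$ or $u_j'$. We reach
$\nu d\,\nu c\,((s_1+s_2)+(t_1+t_2))$, where $s_1,s_2$ represent
$\cC[v'],\cD[u']$. A duplication and choices lead to
\[
\nu d\,\bigl(\nu c\,(s_2+t_1)+\nu c\,(s_1+t_2)\bigr),
\]
which represents the result of the exchange.
\end{proof}

\begin{theorem}[Strong Normalization]\label{thm:sn}
Every safe reduction sequence from a typed term of $\lamg$ is finite. Every
maximal one ends in a normal form of $\lamg$ of the same type, which has the
Subformula Property.
\end{theorem}
\begin{proof}
Let $r$ be a typed term. Declare its channels plain and let $r\lhd t$, without
using patterns. Annotate $t$ according to the types in $r$, with the labels
$L_A$. By induction on subterms, the annotation is correct: each subterm at a
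label $L_A$ is sorted, so it fits $|L_A|$ by Proposition~\ref{prop:canon}.
Hence $t^\circ\in\WF$, by Lemma~\ref{lem:var} and Proposition~\ref{prop:adeq}.

Suppose that some typed term does not terminate. Among all pairs $r\lhd t$
with $r$ non-terminating and $t^\circ\in\WF$, choose one for which $t^\circ$
has least rank. Let $r_0$ be a critical subterm of $r$, and let
$r_0,\dots,r_m=(\lambda x\,p)\,s$ be given by Lemma~\ref{lem:crit}. A pending
application is not one of the nodes introduced by a pattern. So $r_0\lhd t_0$
for a subterm $t_0$ of $t$, and $t_0^\circ$ is reached from $t^\circ$ by moves.

We construct $t_i$ with $r_i\lhd t_i$ and $t_i^\circ\sil^*t_{i+1}^\circ$.
Suppose that $r_{i+1}$ comes from $r_i$ by a safe step. Since $r_i$ is pending,
this is not a permutation through a frame listed in (R2). So
Lemma~\ref{lem:sim} applies, and the silent steps that it provides commute with
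$(\cdot)^\circ$. If instead a parallel composition is replaced by a side, we
choose the corresponding summand and remove the $\nu$ by (S3).

Finally, the $\beta$-step from $r_m$ is matched by a $\beta$-step at the root,
which is counted. We obtain $p[s/x]\lhd t'$, where $p[s/x]$ does not terminate
and $t'^{\,\circ}$ has smaller rank than $t^\circ$. This is a contradiction, so
every typed term terminates. The second assertion follows from
Propositions~\ref{prop:nf} and~\ref{prop:known}.
\end{proof}

\noindent\textbf{Final Remark.}
Restricting the permutations of $\lamg$ is enough for strong normalization,
but only if the restriction may look at the context of the redex. In this
sense the form of (R2) cannot be improved, although we do not claim that
$\safe$ is a maximal terminating subrelation of $\mapsto$. The calculi
of~\cite{CL,TCS} also transmit open code through fresh channels. Their rules
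differ from those of $\lamg$, and we have not proved either theorem for them.

\begin{thebibliography}{11}

\bibitem{AG} T. Arts and J. Giesl. Termination of term rewriting using
dependency pairs. \emph{Theoret.\ Comput.\ Sci.}, 236: 133--178, 2000.

\bibitem{Aschieri} F. Aschieri. Strong normalization for HA + EM1 by
non-deterministic choice. arXiv:1309.1254, 2013.

\bibitem{ACG} F. Aschieri, A. Ciabattoni and F. A. Genco. G\"odel logic: from
natural deduction to parallel computation. In \emph{LICS 2017}, pp.~1--12.
arXiv:1607.05120.

\bibitem{CL} F. Aschieri, A. Ciabattoni and F. A. Genco. Classical proofs as
parallel programs. In \emph{GandALF 2018}. arXiv:1809.03094.

\bibitem{TCS} F. Aschieri, A. Ciabattoni and F. A. Genco. On the concurrent
computational content of intermediate logics. \emph{Theoret.\ Comput.\ Sci.},
813: 375--409, 2020. See also arXiv:1802.00961.

\bibitem{LPAR} F. Aschieri, A. Ciabattoni and F. A. Genco. A typed parallel
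$\lambda$-calculus via 1-depth intermediate proofs. In \emph{LPAR-23},
pp.~68--89, 2020. arXiv:1902.03882.

\bibitem{Avron} A. Avron. Hypersequents, logical consequence and intermediate
logics for concurrency. \emph{Ann.\ Math.\ Artif.\ Intell.}, 4: 225--248, 1991.

\bibitem{BP} A. Beckmann and N. Preining. Hyper natural deduction for G\"odel
logic: a natural deduction system for parallel reasoning. \emph{J.\ Logic
Comput.}, 28(6): 1125--1187, 2018.

\bibitem{Girard} J.-Y. Girard, Y. Lafont and P. Taylor. \emph{Proofs and
Types}. Cambridge University Press, 1989.

\bibitem{Shivers} O. Shivers. Control flow analysis in Scheme. In \emph{PLDI
1988}, pp.~164--174.

\bibitem{Tait} W. W. Tait. Intensional interpretations of functionals of
finite type I. \emph{J.\ Symbolic Logic}, 32: 198--212, 1967.

\end{thebibliography}

\end{document}
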